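# A short proof that edge representations are invariants of symmetric gapped phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann and Nachtergaele proved that the ground state spaces of two quantum spin systems in the same symmetric gapped phase carry equivalent representations of the symmetry group. Their proof quotes the automorphic equivalence theorem, which contains the difficulty. We give a short proof from first principles, based on one commutator inequality and one Gronwall estimate. An independent last section derives their two excess-spin theorems from a single variance estimate.

## 1. The theorem and its history

Let $\Gamma$ be a countable metric space whose closed balls of radius $r$ have at most $\kappa(1+r)^\nu$ points. It may have boundaries or holes. Put $\langle xy\rangle=1+d(x,y)$. Summing over dyadic shells gives
$$\sup_x\sum_y\langle xy\rangle^{-\nu-1}<\infty. \tag{1}$$

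Each site carries a finite-dimensional unitary representation of a group $G$. Let $\mathcal A$ be the quasi-local algebra and $\theta_g$ the product action on it. For finite nonempty $Z\subset\Gamma$, let $\Phi(Z,s)\in\mathcal A_Z$ be self-adjoint, $G$-invariant and $C^1$ in $s\in[0,1]$. Let $\Lambda_n$ be finite sets that eventually contain every finite set, and put $H_n(s)=\sum_{Z\subset\Lambda_n}\Phi(Z,s)$. We make two assumptions.

**(D) Decay.** For some $C_0,\mu>0$ and all $x,y,s$, including $x=y$,
$$\sum_{Z\ni x,y}\big(\|\Phi(Z,s)\|+\|\Phi'(Z,s)\|\big)\le C_0e^{-\mu d(x,y)}.$$

**(G) Gap.** There are $\gamma>0$ and integers $k_n\ge1$ such that, for all $n$ and $s$, the lowest $k_n$ eigenvalues of $H_n(s)$, counted with multiplicity, are at distance at least $\gamma$ from the others.

Let $P_n(s)$ be the spectral projection of these $k_n$ eigenvalues. The ground state set $\mathcal S(s)$ consists of the weak-\* limits, along subsequences, of vector states $\omega_{\psi_n}$ with unit vectors $\psi_n\in\operatorname{ran}P_n(s)$. We extend these states by the normalized trace outside $\Lambda_n$, which does not affect the limits.

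**Theorem 1** ([BN, Theorem 2.3]). *The maps $\ell\mapsto\ell\circ\theta_g^{-1}$ define representations of $G$ on $\operatorname{span}\mathcal S(0)$ and $\operatorname{span}\mathcal S(1)$. These representations are isometrically equivalent, and in particular have the same dimension. The equivalence is $\ell\mapsto\ell\circ\alpha$, where $\alpha$ is an automorphism of $\mathcal A$ that commutes with every $\theta_g$ and satisfies $\mathcal S(1)=\mathcal S(0)\circ\alpha$.*

The hypotheses of [BN] imply ours. Their interaction norms give (D). Their gap condition forbids eigenvalues in an interval above the low-lying ones. Eigenvalues are continuous in $s$ and cannot cross this interval, so (G) holds for large $n$ after halving their $\gamma$. As in their proof, the gap condition is understood to be uniform along the path.

### Previous proofs

In [BN], Theorem 1 is deduced from the automorphic equivalence theorem of Bachmann, Michalakis, Nachtergaele and Sims [BMNS]. That theorem starts from Hastings' quasi-adiabatic generator [HW, O]. Its proof then uses:

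1. the Lieb–Robinson theorem [LR] for $H_n(s)$;
2. an explicit filter function with almost exponential tail estimates;
3. a decomposition of the generator into a volume-dependent interaction with strictly local terms;
4. a new decay function with a convolution property, and a Lieb–Robinson bound for this interaction;
5. a comparison of these interactions in different volumes.

This route is developed systematically in [NSY] and extended to long-range interactions in [TW]. The treatments in [KS, BTW] simplify the bookkeeping by working with superpolynomial decay. The bulk theorems of [MO, BTW] concern a differentiable path of locally unique ground states, so they do not cover degenerate edge states. All proofs I know construct an interaction for the generator and invoke Lieb–Robinson theory for it.

### What is new

The proof is new; the statement is not. We keep Hastings' generator and replace items 1–5 by Proposition 3, which we apply twice. It gives both locality and the thermodynamic limit of a flow from the double commutators of its generator with one-site unitaries. The generator is never cut into strictly local terms, no series is iterated, and no locality theorem is quoted. Sections 2 and 3 contain the whole proof.

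Several ingredients are borrowed. One-site oscillation seminorms are classical for interacting particle systems [L] and underlie the quantum Lipschitz constant [DMTL]. Localization by Haar averaging appears in [BHV]. Discarding the norm-preserving part of a differential equation is standard in Lieb–Robinson proofs. Wilming and Werner [WW] used one-site double commutators to recover the decay of a $k$-body interaction.

## 2. Flows controlled one site at a time

For a unitary $u$ acting on one site, put $\Delta_uA=uAu^*-A$. Define the seminorms
$$\partial_xA=\max_{u\text{ at }x}\|\Delta_uA\|,\qquad \partial_{xy}A=\max_{u\text{ at }x}\partial_y(\Delta_uA).$$
They play the roles of the gradient and the Hessian. Clearly $\partial_xA\le2\|A\|$, and $\partial_xA=0$ if $A$ acts trivially at $x$.

Let $E_xA$ be the Haar average of $uAu^*$ over the unitaries at $x$. The $E_x$ are commuting contractions, $E_xA$ acts trivially at $x$, and $\|A-E_xA\|\le\partial_xA$. Moreover,
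$$\partial_{xy}A\le2\min(\partial_xA,\partial_yA),\qquad \partial_xA\le\partial_{xx}A. \tag{2}$$
The first bound holds because the maps $\Delta_u$ have norm at most $2$ and commute at different sites. The second holds because $E_x\Delta_u=0$ for $u$ at $x$.

Write $N_{xy}=\{z:d(x,z)\le d(x,y)\}$.

**Lemma 2.** *For local observables $A,B$ and any site $x$,*
$$\|[B,A]\|\le2\sum_y\partial_yB\sum_{z\in N_{xy}}\partial_zA .$$

*Proof.* List the sites of a finite set supporting $A$ and $B$ as $y_1,\dots,y_N$, in order of nondecreasing distance from $x$. Put
$$B_k=E_{y_{k+1}}\cdots E_{y_N}(1-E_{y_k})B,\qquad A_k=E_{y_1}\cdots E_{y_k}A.$$
Then $\|B_k\|\le\partial_{y_k}B$. By telescoping, $B-\sum_kB_k$ is a scalar and $\|A-A_k\|\le\sum_{j\le k}\partial_{y_j}A$. Since $B_k$ and $A_k$ have disjoint supports, $[B,A]=\sum_k[B_k,A-A_k]$. Take norms. ∎

Let $K(t)$ be self-adjoint, continuous on an interval, and supported in a fixed finite set. Its *flow* $\alpha_{t,r}$ sends $A(r)$ to $A(t)$, where $A'=i[K,A]$. Each $\alpha_{t,r}$ is a unitary conjugation, with inverse $\alpha_{r,t}$.

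If also $\tilde A'=i[\tilde K,\tilde A]$, then
$$(\tilde A-A)'=i[\tilde K,\tilde A-A]+i[\tilde K-K,A].$$
The first term generates isometries. Variation of constants therefore gives
$$\|\tilde A(t)-A(t)\|\le\|\tilde A(r)-A(r)\|+\int_{[r,t]}\big\|[\tilde K(\sigma)-K(\sigma),A(\sigma)]\big\|\,d\sigma, \tag{3}$$
where $[r,t]$ is the interval between $r$ and $t$, in either order.

We use two weights: $m_{xy}=e^{\mu d(x,y)/2}$ and $m_{xy}=\langle xy\rangle^{2\nu+1}$. Both increase with distance and satisfy $m_{ox}\le m_{oz}m_{xz}$. By (1), both satisfy $\sum_y|N_{oy}|/m_{oy}<\infty$. For a site $o$ and a local observable $A$, put
$$L_o(A)=\max_x m_{ox}\,\partial_xA .$$

**Proposition 3.** *Fix either weight. Let $K_n(t)$ be generators as above, with flows $\alpha^n_{t,r}$, and suppose that*
$$\sum_y m_{xy}\,|N_{xy}|\,\partial_{xy}K_n(t)\le M\qquad\text{for all }x,n,t. \tag{4}$$

*(a) For local $A$, we have $L_o(\alpha^n_{t,r}A)\le e^{2M|t-r|}L_o(A)$.*

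*(b) Suppose also that $\Delta_uK_n(t)$ converges in norm for each $t$ and each one-site unitary $u$. Then $\alpha^n_{t,r}A$ converges in norm for all $t,r$ and all $A\in\mathcal A$.*

*Proof.* (a) Let $A(t)=\alpha^n_{t,r}A$, and let $u$ act at $x$. Apply (3) with $\tilde K=uK_nu^*$ and $\tilde A(t)=uA(t)u^*$. Bound the integrand by Lemma 2 with $B=\Delta_uK_n$. This gives
$$\partial_xA(t)\le\partial_xA+2\int_{[r,t]}\sum_y\partial_{xy}K_n(\sigma)\sum_{z\in N_{xy}}\partial_zA(\sigma)\,d\sigma .$$
Multiply by $m_{ox}$, and use $m_{ox}\le m_{xy}m_{oz}$ for $z\in N_{xy}$. By (4),
$$L_o(A(t))\le L_o(A)+2M\int_{[r,t]}L_o(A(\sigma))\,d\sigma .$$
The integrand is continuous, because $A(\sigma)$ stays in one finite-dimensional algebra. Gronwall's inequality proves (a).

(b) The flows are isometric, so we may assume that $A$ is local. Apply (3) to $K_n$ and $K_{n'}$. This time use Lemma 2 centred at $o$, with $B=\alpha^n_{\sigma,r}A$. By (a),
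$$\|\alpha^{n'}_{t,r}A-\alpha^n_{t,r}A\|\le2e^{2M|t-r|}L_o(A)\int_{[r,t]}\sum_y\frac1{m_{oy}}\sum_{z\in N_{oy}}\partial_z\big(K_{n'}(\sigma)-K_n(\sigma)\big)\,d\sigma .$$
Each $\partial_z(K_{n'}-K_n)$ is at most $2M$, by (2) and (4). It also tends to $0$ as $n,n'\to\infty$: we have $\|\Delta_uK\|=\|[u,K]\|$, and finitely many unitaries span the algebra at $z$. Dominated convergence shows that the sequence is Cauchy. ∎

## 3. Proof of Theorem 1

**Step 1: Hastings' generator.** Choose a real even Schwartz function $w$ with $\int w=1$ and with Fourier transform supported in $(-\gamma,\gamma)$. The function $W(t)=\operatorname{sgn}(t)\int_{|t|}^\infty w$ is bounded and decays faster than every power. Integration by parts gives
$$\int W(t)e^{itE}\,dt=i/E\qquad(|E|\ge\gamma).$$
Put
$$\tau^{n,s}_t(A)=e^{itH_n(s)}Ae^{-itH_n(s)},\qquad D_n(s)=\int W(t)\,\tau^{n,s}_t\big(H_n'(s)\big)\,dt .$$
Then $D_n(s)$ is self-adjoint, continuous in $s$, and $G$-invariant. We claim that
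$$P_n'=i[D_n,P_n]. \tag{5}$$

Drop the index $n$. The projection $P$ is $C^1$, by (G) and the Riesz formula. At a fixed $s$, take an eigenbasis of $H$, with eigenvalues $\lambda_j$ for $H$ and $p_j\in\{0,1\}$ for $P$. If $p_j=p_k$, both sides of (5) have zero $(j,k)$ entry, since $P'=PP'+P'P$. Otherwise $|\lambda_j-\lambda_k|\ge\gamma$, so $D_{jk}=iH'_{jk}/(\lambda_j-\lambda_k)$. Differentiating $[H,P]=0$ then gives
$$P'_{jk}=\frac{p_j-p_k}{\lambda_j-\lambda_k}H'_{jk}=i[D,P]_{jk}.$$
This proves (5).

**Step 2: Proposition 3 for $H_n$.** All constants below are independent of $n$ and $s$. By (2) and (D),
$$\partial_{xy}H_n(s)\le4C_0e^{-\mu d(x,y)}.$$
So the time-independent generators $H_n(s)$ satisfy (4) with the exponential weight and some $M>0$. Also $\Delta_uH_n(s)$ converges, by (D) with $x=y$. Both parts of Proposition 3 therefore apply to $\tau^{n,s}_t$.

Suppressing $s$, write $D_n=\sum_zD_{n,z}$, where
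$$h_{n,z}=\sum_{Z:\ z\in Z\subset\Lambda_n}\frac{\Phi'(Z,s)}{|Z|},\qquad D_{n,z}=\int W(t)\,\tau^{n,s}_t(h_{n,z})\,dt .$$
By (D), $h_{n,z}$ converges as $n\to\infty$, and it satisfies $\|h_{n,z}\|\le C_0$ and $L_z(h_{n,z})\le2C_0$. Part (b) and dominated convergence show that each $D_{n,z}$ converges. Part (a) gives
$$\partial_x\tau^{n,s}_t(h_{n,z})\le2C_0\min\{1,\ e^{2M|t|-\mu d(x,z)/2}\}.$$
Use the second bound for $|t|\le\mu d(x,z)/(8M)$, and the first bound with the decay of $W$ for the remaining $t$. We obtain
$$\partial_xD_{n,z}\le C_p\langle xz\rangle^{-p}\qquad\text{for every }p>0. \tag{6}$$

**Step 3: Proposition 3 for $D_n$.** By (2) and (6),
$$\partial_{xy}D_n\le2\sum_z\big(\partial_xD_{n,z}\;\partial_yD_{n,z}\big)^{1/2}\le C\sum_z\big(\langle xz\rangle\langle zy\rangle\big)^{-4\nu-2}.$$
For the polynomial weight, $m_{xy}|N_{xy}|\le\kappa(\langle xz\rangle\langle zy\rangle)^{3\nu+1}$. Hence
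$$\sum_ym_{xy}|N_{xy}|\,\partial_{xy}D_n\le C\kappa\sum_z\langle xz\rangle^{-\nu-1}\sum_y\langle zy\rangle^{-\nu-1},$$
and (4) follows from (1). Moreover $\Delta_uD_n=\sum_z\Delta_uD_{n,z}$ converges, since each term converges and (6) is a summable majorant.

By Proposition 3(b), the flow $\alpha^n_{s,r}$ of $D_n$ converges pointwise on $\mathcal A$. In particular, the mutually inverse isometries $\alpha^n_{0,1}$ and $\alpha^n_{1,0}$ converge to mutually inverse \*-automorphisms $\alpha$ and $\alpha^{-1}$. These commute with $\theta_g$, because $D_n$ is $G$-invariant. Interlacing two sequences of volumes shows that $\alpha$ does not depend on the sequence $(\Lambda_n)$.

**Step 4: Ground states.** Write $\alpha^n_{0,1}(A)=U_n^*AU_n$. By (5), $U_n$ maps $\operatorname{ran}P_n(0)$ onto $\operatorname{ran}P_n(1)$. If $\psi_n\in\operatorname{ran}P_n(0)$ and $\omega_{\psi_n}\to\omega$ along a subsequence, then along that subsequence
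$$\omega_{U_n\psi_n}(A)=\omega_{\psi_n}(\alpha^n_{0,1}A)\longrightarrow\omega(\alpha A).$$
Thus $\mathcal S(0)\circ\alpha\subset\mathcal S(1)$. The same argument with $U_n^*$ gives equality.

On $\Lambda_n$, the symmetry is implemented by unitaries commuting with $P_n(s)$, so $\mathcal S(s)\circ\theta_g=\mathcal S(s)$. Both spans therefore carry representations of $G$. The map $\ell\mapsto\ell\circ\alpha$ is a linear isometric bijection between them. It intertwines the representations because $\alpha\theta_g=\theta_g\alpha$. ∎

## 4. The excess spin

This section is not needed for Theorem 1. It treats the other principal results of [BN], which construct half-chain rotations in two cases. For finitely correlated states (their Theorem 3.1) they use a discrete adiabatic argument. For random-loop states (their Theorem 3.4, following [AN, N]) they use geometric estimates under a third-moment condition.

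We give one argument for both, needing only a first moment. The variance identity in it is classical; see [AGL]. Tasaki [T] passes in the same way from a variance bound to strong convergence, for $U(1)$ rotations of gapped ground states. Here no gap is assumed, and we also prove the nonabelian group law.

Let $\Gamma=\mathbb Z$. Let a compact connected Lie group $G$ act on each site $\mathbb C^q$, $q\ge2$, by $U_{\exp X}=e^{iS_X}$ for $X\in\mathfrak g$. We work in the GNS representation of a state $\omega$, with cyclic vector $\Omega$. A *local vector* is a vector $A\Omega$ with $A$ local. For real summable $f$, put $S_X(f)=\sum_xf(x)S_X^x$.

Let $f_n:\mathbb Z\to[0,1]$ be summable, zero for $x\le0$, and nonincreasing for $x\ge1$, with
$$f_n(1)\to1,\qquad\sup_{x\ge1}\big(f_n(x)-f_n(x+1)\big)\to0 .$$
Both the staircase cutoffs and the exponential cutoffs of [BN] are of this form.

**Theorem 4.** *Suppose that, for each $X\in\mathfrak g$, the function $c(x,y)=\omega(S_X^xS_X^y)$ satisfies*
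$$\sum_yc(x,y)=0\ \text{ for all }x,\qquad\sum_{r\ge1}r\,c_r<\infty,\quad\text{where }c_r=\sup_x|c(x,x+r)|. \tag{7}$$
*Then $e^{iS_X(f_n)}\to U^+(\exp X)$ strongly, where $U^+$ is a strongly continuous unitary representation of the universal cover $\tilde G$. It implements the rotations of the right half-chain and commutes with $\mathcal A_{(-\infty,0]}$. Every local vector $\psi$ lies in the domain of each generator $S_X^+$, and $S_X(f_n)\psi\to S_X^+\psi$. Reflected cutoffs give a representation $U^-$ for the left half-chain.*

*Proof.* Let $h_n$ be real summable functions with total variation at most $v$ and with $\eta_n=\sup_x|h_n(x+1)-h_n(x)|\to0$. By (7) and dominated convergence,
$$\|S_X(h_n)\Omega\|^2=-\tfrac12\sum_{x,y}c(x,y)\big(h_n(x)-h_n(y)\big)^2\le\sum_{r\ge1}c_r\,rv\min(v,r\eta_n)\to0. \tag{8}$$
Call $(h_n)$ *negligible* if in addition $h_n\to0$ pointwise. In that case $[S_X(h_n),A]\to0$ for local $A$, so $S_X(h_n)\psi\to0$ for every local vector $\psi$.

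*Convergence.* The differences $f_n-f_{n'}$ are negligible as $n,n'\to\infty$. Hence $S_X(f_n)\psi$ converges. For fixed $X$ the operators $S_X(f_n)$ commute, so
$$\|(e^{iS_X(f_n)}-e^{iS_X(f_{n'})})\psi\|\le\|S_X(f_n-f_{n'})\psi\|\to0 .$$
The same holds for $-X$, so the strong limit $T(X)$ exists and is unitary. By interlacing, it is independent of the cutoffs. It implements the half-chain rotation because $f_n\to1_{[1,\infty)}$ pointwise.

Next, $\|(T(X)-1)\psi\|\le\lim_n\|S_X(f_n)\psi\|$, and the right side is a seminorm in $X$. So $T$ is strongly continuous at $0$. The claim about generators follows by taking limits in
$$e^{itS_X(f_n)}\psi-\psi=i\int_0^te^{i\sigma S_X(f_n)}S_X(f_n)\psi\,d\sigma .$$

*Group law.* Take finitely supported cutoffs. For small $X,Y$ and $a,t\in[0,1]$, put
$$Z(a)=\log(\exp aX\,\exp aY),\qquad g_t(a)=\exp\big((1-t)Z(a)+taZ(1)\big),$$
and let $R_n(t)=\bigotimes_xU_{g_t(f_n(x))}$. In a basis $(X_j)$ of $\mathfrak g$, write $g_t(a)^{-1}\frac{d}{dt}g_t(a)=\sum_j\varphi_j(t,a)X_j$. Then
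$$R_n'(t)=iR_n(t)\sum_jS_{X_j}\big(\varphi_j(t,f_n)\big).$$
The smooth functions $\varphi_j$ vanish at $a=0$ and $a=1$, because $g_t(0)$ and $g_t(1)$ do not depend on $t$. So $\varphi_j(t,f_n)$ is negligible, uniformly in $t$. Hence $(R_n(1)-R_n(0))\psi\to0$, which says that $T(X)T(Y)=T(Z(1))$.

Thus $\exp X\mapsto T(X)$ is a local homomorphism. It extends to a homomorphism $U^+$ of the simply connected group $\tilde G$. For arbitrary $X$ and large $N$, we have $U^+(\exp X)=T(X/N)^N=T(X)$. ∎

### Random-loop states

Here $G=\tilde G=SU(2)$. We take the class of states as it is used in [BN, §3.2]. The state is invariant under translations and rotations, and it is represented by a random configuration of closed loops, with
$$\omega(S_3^xS_3^y)=\tfrac14(-1)^{x-y}\sum_{k,l}\mathbb P\big((x,k)\sim(y,l)\big).$$
The indices $k,l$ label the spin-$\frac12$ lines at a site, and $\sim$ means that the two points at time $0$ lie on the same loop.

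Assume $\sum_x|x\,\omega(S_3^0S_3^x)|<\infty$. A loop reverses its vertical direction exactly when it moves to a neighbouring site. Being closed, it therefore crosses time $0$ equally often at even and at odd sites. So the signed sum over $(y,l)$ vanishes in every configuration, and Fubini's theorem gives (7).

This proves [BN, Theorem 3.4], with $|x|$ in place of $|x|^3$.

### Finitely correlated states

We use the setting of [BN, §3.1] and [FNW]. An isometry $V:\mathbb C^k\to\mathbb C^q\otimes\mathbb C^k$ satisfies $(U_g\otimes u_g)V=Vu_g$. Let $V_n$ be its $n$-fold iterate. For $A$ on $n$ consecutive sites,
$$\mathbb E_A(b)=V_n^*(A\otimes b)V_n,\qquad\omega(A)=\rho(\mathbb E_A(1)).$$
The one-site map $\mathbb E=\mathbb E_1$ satisfies $\mathbb E^n(b)\to\rho(b)1$ exponentially fast. The state $\rho$, which we identify with its density matrix, is faithful by minimality.

Write $S=S_X$ and $u_{\exp tX}=e^{it\xi}$. Let $Q$ be the sum of the $S^x$ over the $n$ sites. Differentiating the intertwining relation gives
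$$\mathbb E_{QA}(1)=\xi\,\mathbb E_A(1)-\mathbb E_A(\xi).$$
In particular $\mathbb E_S(1)=\xi-\mathbb E\xi$, so $\omega(S^x)=0$ and $c_r$ decays exponentially. Taking $A=S^x$ on the interval $[x-n,x+n]$ gives
$$\sum_{|y-x|\le n}c(x,y)=\rho\big(\xi\,\mathbb E^n\mathbb E_S(1)\big)-\rho\big(\mathbb E_S\mathbb E^n(\xi)\big)\to0 .$$
So (7) holds, and Theorem 4 applies.

We now identify $U^+$ on $\mathcal G=\overline{\mathcal A_{(-\infty,0]}\Omega}$. Applying (8) to the sum of the left and right cutoffs gives $U^+(g)\Omega=U^-(g)^*\Omega\in\mathcal G$. Hence $\mathcal G$ is invariant under $U^+$.

The map $A\Omega\mapsto(A\otimes1)V_n\rho^{1/2}$ embeds $\mathcal A_{[1-n,0]}\Omega$ isometrically in $\overline{\mathbb C^k}\otimes(\mathbb C^q)^{\otimes n}\otimes\mathbb C^k$. It is onto for large $n$, because the reduced state of $V_n\rho^{1/2}$ on the two outer factors tends to the faithful state $\bar\rho\otimes\rho$. Acting on the last factor thus defines a unital \*-representation $\Pi$ of the $k\times k$ matrices, with
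$$\langle A_1\Omega,\Pi(b)A_2\Omega\rangle=\rho\big(\mathbb E_{A_1^*A_2}(b)\big).$$
These representations are compatible as $n$ grows. Indeed, the right side does not depend on $n$, and a unitary whose compression to a subspace is unitary preserves that subspace. So $\Pi$ acts on $\mathcal G$, with infinite multiplicity.

The compression to $\mathcal G$ of an observable $B$ on $[1,N]$ is $\Pi(\mathbb E_B(1))$. For $B=S_X(f_n)$ with finitely supported cutoffs,
$$\mathbb E_B(1)=\sum_{x\ge1}f_n(x)\,\mathbb E^{x-1}(\xi-\mathbb E\xi)\longrightarrow\xi-\rho(\xi)1 .$$
The generator of $U^+(\exp tX)|_{\mathcal G}$ therefore agrees on a dense subspace with the bounded operator $\Pi(\xi)-\rho(\xi)$. Hence
$$U^+(\exp X)|_{\mathcal G}=e^{-i\rho(\xi)}\,\Pi(u_{\exp X}). \tag{9}$$

The proof in [BN] uses $\rho(\xi)=0$. Since $\rho$ is $u$-invariant, this is automatic if $G$ is semisimple, or if $u$ is irreducible with determinant one. Formula (9) gives the phase correction needed in other cases.

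When $\rho(\xi)=0$ for all $X$, (9) says that $U^+|_{\mathcal G}$ is $u$ with infinite multiplicity. For $g$ in the kernel of $\tilde G\to G$, the operator $U^+(g)$ then fixes $\Omega$ and commutes with $\mathcal A$, so it equals $1$. The same holds for $U^-(g)$, because $U^-(g)\Omega=U^+(g)^*\Omega$. Thus $U^\pm$ are representations of $G$ itself.

This proves [BN, Theorems 3.1 and 4.3(1)]. Their Theorem 4.3(2) is the identity $\mathbb E_{\theta_g(A)}(1)=u_g\mathbb E_A(1)u_g^*$, which follows directly from the intertwining relation.
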